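\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ctem}{C_{\textup{tem}}}

\begin{document}
\title{A short proof of pathwise uniqueness for the heat equation with colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rippl and Sturm proved pathwise uniqueness for the stochastic heat equation on $\RR^q$ with a $\gamma$-H\"older noise coefficient and a spatial correlation kernel with a singularity of order $\alpha<2(2\gamma-1)$. We give a short proof of their theorem in its full generality. It consists of one moment bound on short time intervals and one inequality between real numbers. It needs no Yamada--Watanabe approximation and no regularity estimates for the solutions. Unlike the recent method of Li, Xiong and Yang for white noise, it also needs no auxiliary equation and no comparison principle.
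\end{abstract}

\section{Introduction}

This note is about pathwise uniqueness for the equation
\begin{equation}\label{eq:spde}
\frac{\partial X}{\partial t}=\frac12\Delta X+\sigma(t,x,X)\dot W(t,x)+b(t,x,X),\qquad t>0,\ x\in\RR^q,
\end{equation}
where $q\ge1$ and $\sigma$ is only H\"older continuous in $X$. Coefficients of this kind come from scaling limits of branching particle systems, see \cite{MPS06,RS13}.

We work in the setting of \cite{RS13}. The noise $W$ is a Gaussian martingale measure in the sense of \cite{Wal86} on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\ge0},\IP)$. For continuous $\phi$ with compact support,
\[
\langle W(\phi)\rangle_t=t\,Q(\phi),\qquad Q(\phi)=\iint\phi(w)\phi(z)k(w,z)\,dw\,dz .
\]
Integrals without a domain are taken over $\RR^q$. The kernel satisfies, for some $\alpha\in(0,2\wedge q)$ and $c_1>0$,
\begin{equation}\label{kernel}
k(w,z)\le c_1\big(|w-z|^{-\alpha}+1\big),\qquad w,z\in\RR^q .
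\end{equation}
The coefficients $b,\sigma:\RR_+\times\RR^q\times\RR\to\RR$ are Borel functions. We assume that there are $\gamma\in(0,1)$, positive constants $c_2,A_1,A_2,B$ and, for each $T>0$, a constant $A_0(T)$ such that for $t\le T$, $x\in\RR^q$ and $X,X'\in\RR$,
\begin{align}
|\sigma(t,x,X)|+|b(t,x,X)|&\le c_2(1+|X|),\label{growth}\\
|\sigma(t,x,X)-\sigma(t,x,X')|&\le A_0(T)e^{A_1|x|}(1+|X|+|X'|)^{A_2}|X-X'|^\gamma,\label{holder}\\
|b(t,x,X)-b(t,x,X')|&\le B|X-X'|.\label{lip}
\end{align}

Write $p_t(x)=(2\pi t)^{-q/2}e^{-|x|^2/2t}$ and $P_tf=p_t*f$. The space $\Ctem$ consists of the continuous functions on $\RR^q$ for which the norms $\sup_x e^{-\lambda|x|}|f(x)|$, $\lambda>0$, are all finite, and it carries the topology of these norms. A \emph{solution} of \eqref{eq:spde} is an adapted process $X$ with paths in $C(\RR_+,\Ctem)$ such that for each $(t,x)$, almost surely,
\begin{equation}\label{mild}
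\begin{split}
X(t,x)=P_tX_0(x)&+\int_0^t\!\!\int p_{t-s}(x-y)\sigma(s,y,X(s,y))\,W(ds\,dy)\\
&+\int_0^t\!\!\int p_{t-s}(x-y)b(s,y,X(s,y))\,dy\,ds .
\end{split}
\end{equation}
\emph{Pathwise uniqueness} means that two solutions on the same filtered space, with the same noise and the same initial value, are indistinguishable. The last assertion of the following theorem is the main result of Rippl and Sturm \cite[Theorem~1.2]{RS13}.

\begin{theorem}\label{thm:main}
Assume \eqref{kernel}--\eqref{lip} with $\alpha\in(0,2\wedge q)$ and
\[
\alpha<2(2\gamma-1).
\]
Then any two solutions $X^1,X^2$ of \eqref{eq:spde} with the same noise satisfy
\begin{equation}\label{stability}
\IE|X^1(t,x)-X^2(t,x)|\le e^{Bt}\int p_t(x-y)\,\IE|X^1_0(y)-X^2_0(y)|\,dy
\end{equation}
for all $t>0$ and $x\in\RR^q$. In particular, pathwise uniqueness holds for \eqref{eq:spde}.
\end{theorem}

Uniqueness was first obtained for $\alpha<2\gamma-1$ by Mytnik, Perkins and Sturm \cite{MPS06}. Mytnik and Perkins \cite{MP11} then treated space-time white noise with $q=1$ and $\gamma>3/4$, and conjectured the condition $\alpha<2(2\gamma-1)$ that was confirmed in \cite{RS13}. All three papers build on the method of Yamada and Watanabe \cite{YW71}. In the last two, most of the work is an induction that improves the regularity of $X^1-X^2$ near the points where this difference and the gradient of a smoothed version of it are small.

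The closest earlier argument is that of Li, Xiong and Yang \cite{LXY26}. They give a much shorter proof for white noise with $q=1$, which includes the endpoint $\gamma=3/4$ and yields a weighted $L^1$ analogue of \eqref{stability}. They cut time into short intervals. On each interval they compare $X^1-X^2$ with the solution of a linear stochastic heat equation whose random coefficient is a truncated difference quotient of $\sigma$. Their key $L^1$ bound comes from the positivity of that equation. To prove it they construct the solution, smooth the noise, apply It\^o's formula to a smoothed solution, and remove both smoothings.

Our proof shares its outer scheme with \cite{LXY26}: short time steps, a linearization of the H\"older bound at a level that depends on the step, and an $L^1$ estimate whose errors have a vanishing sum. What is new is that the linear equation and its positivity are not needed. We show directly that, over one step, the noise term is small relative to the heat flow of $|X^1-X^2|$, up to a negligible additive term (Lemma~\ref{lem:moment}). The elementary inequality \eqref{elementary} then turns this into the $L^1$ estimate.

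Two further ingredients have known antecedents. For Lipschitz coefficients, moment bounds in terms of the heat flow of the initial data, based on the product formula for Gaussian kernels, are due to Chen and Dalang \cite{CD15} and Chen and Huang \cite{CH19}. The idea that over a short time the noise is very unlikely to overcome the heat flow goes back to Mueller's proof of strict positivity \cite{Mue91}.

We close this section with the three standard facts that the proof uses. Put
\[
\bar Q(\phi)=\iint|\phi(w)||\phi(z)|\big(|w-z|^{-\alpha}+1\big)\,dw\,dz .
\]
Since $Q$ is a nonnegative quadratic form, \eqref{kernel} gives $Q(\phi)\le2Q(\phi^+)+2Q(\phi^-)\le2c_1\bar Q(\phi)$, whatever the sign of $k$.
\begin{enumerate}
\item[(F1)] If $\phi$ is predictable and $\int_0^T\bar Q(\phi_s)\,ds<\infty$ a.s., then $M_t=\int_0^t\!\int\phi\,dW$, $t\le T$, is a continuous local martingale with $\langle M\rangle_t\le2c_1\int_0^t\bar Q(\phi_s)\,ds$. It is a square integrable martingale if this bound has finite mean \cite[Chapter~2]{Wal86}.
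\item[(F2)] Let $\mu$ be a probability measure and let $(\phi^a)$ be a jointly measurable family of predictable fields with $\int\mu(da)\,\IE\int_0^T\bar Q(\phi^a_s)\,ds<\infty$. Then the integrals against $\mu$ and $W$ may be interchanged \cite[Theorem~2.6]{Wal86}.
\item[(F3)] For $m\ge2$, every continuous martingale with $M_0=0$ satisfies Burkholder's inequality $\IE|M_t|^m\le C(m)\,\IE\langle M\rangle_t^{m/2}$ \cite[Theorem~IV.4.1]{RY99}.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section we localize the solutions and reduce the theorem to an estimate for a single time step, Proposition~\ref{prop:step}.

Fix $T,K\ge1$ and let $\chi(t)$ be the indicator of the event
\[
\Big\{\sup_{s\le t}\,\sup_y\,e^{-|y|}\big(|X^1(s,y)|+|X^2(s,y)|\big)\le K\Big\}.
\]
The supremum is continuous, adapted and nondecreasing in $t$. So $\chi$ is predictable and nonincreasing, and $\chi(t)\uparrow1$ as $K\to\infty$. For $t\le T$ define
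\begin{align*}
u(t,y)&=\chi(t)\big[X^1(t,y)-X^2(t,y)\big],\\
D(t,y)&=\chi(t)\big[\sigma(t,y,X^1(t,y))-\sigma(t,y,X^2(t,y))\big],\\
H(t,y)&=\chi(t)\big[b(t,y,X^1(t,y))-b(t,y,X^2(t,y))\big],
\end{align*}
and write $u_t=u(t,\cdot)$. Let $g(y)=Le^{L|y|}$, where $L\ge K$ is so large that $L^{1-\gamma}\ge A_0(T)(1+K)^{A_2}$ and $L(1-\gamma)\ge A_1+A_2$. Then \eqref{holder} and \eqref{lip} give
\begin{equation}\label{bounds}
|u|\le g,\qquad|D|\le g^{1-\gamma}|u|^\gamma,\qquad|H|\le B|u| .
\end{equation}
The function $g$ is convex, so Jensen's inequality gives
\begin{equation}\label{convex}
g\le P_tg<\infty,\qquad t\ge0 .
\end{equation}

Next we restart the equation at a time $t_0$. For $0\le t_0<t\le T$ set
\begin{align*}
N_{t_0}(t,x)&=\int_{t_0}^t\!\int p_{t-s}(x-y)D(s,y)\,W(ds\,dy),\\
J_{t_0}(t,x)&=\int_{t_0}^t\!\int p_{t-s}(x-y)H(s,y)\,dy\,ds .
\end{align*}
For $s\le T$ we have $p_s(x-y)g(y)\le2^{q/2}e^{L^2T}g(x)p_{2s}(x-y)$. By scaling, $\bar Q(p_{2s})=1+C(q,\alpha)s^{-\alpha/2}$. Since $|D|\le g$, the integral $\int_0^t\bar Q\big(p_{t-s}(x-\cdot)D(s,\cdot)\big)\,ds$ is therefore at most a deterministic multiple of $g(x)^2$. This supplies the integrability conditions in (F1) and (F2). We claim that almost surely on $\{\chi(t)=1\}$,
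\[
u(t,x)=P_{t-t_0}u_{t_0}(x)+N_{t_0}(t,x)+J_{t_0}(t,x).
\]
On this event $\chi=1$ throughout $[0,t]$, so for $t_0=0$ the claim is the difference of the two equations \eqref{mild}. For $t_0>0$, apply $P_{t-t_0}$ to the identity $u_{t_0}=P_{t_0}u_0+N_0(t_0,\cdot)+J_0(t_0,\cdot)$, use (F2) and the semigroup property, and subtract the result from the case $t_0=0$. As $u(t,x)=0$ when $\chi(t)=0$, we obtain on the whole space
\begin{equation}\label{restart}
|u(t,x)|\le\big|P_{t-t_0}u_{t_0}(x)+N_{t_0}(t,x)+J_{t_0}(t,x)\big|\qquad\text{a.s.}
\end{equation}
From here on we use only \eqref{bounds}, \eqref{convex} and \eqref{restart}.

The hypothesis $\alpha<2(2\gamma-1)$ says that $(2-\alpha)/4>1-\gamma$. We can therefore fix $\beta>1$ such that
\begin{equation}\label{eta}
\eta:=\frac{2-\alpha}{4}-\beta(1-\gamma)>0,\qquad\text{and we put}\quad m:=\frac2\eta .
\end{equation}
Note that $\eta<1/2$ and $m>4$. From now on $C$ denotes a constant that depends only on $q,\alpha,\gamma,\beta,c_1,B$ and may change from line to line.

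\begin{proposition}\label{prop:step}
There is an $h_0\in(0,1]$ such that for all $h\in(0,h_0]$, $t_0\in[0,T-h]$ and $x\in\RR^q$,
\[
\IE|u(t_0+h,x)|\le\big(1+Bh+Ch^{1+\eta}\big)\,P_h\big(\IE|u_{t_0}|+h^\beta g\big)(x).
\]
\end{proposition}

The proof is given in Section~\ref{sec:step}. We first show that it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t\in(0,T]$ and $h=t/n\le h_0$, and put $\theta=1+Bh+Ch^{1+\eta}$. Proposition~\ref{prop:step} and \eqref{convex} give, by induction on $j\le n$,
\[
\IE|u_{jh}|\le\theta^j\,P_{jh}\big(\IE|u_0|+jh^\beta g\big).
\]
Take $j=n$ and let $n\to\infty$. Then $\theta^n\to e^{Bt}$ and $nh^\beta=th^{\beta-1}\to0$, so
\[
\IE|u_t|\le e^{Bt}P_t\,\IE|u_0|\le e^{Bt}P_t\,\IE|X^1_0-X^2_0| .
\]
Letting $K\to\infty$ gives \eqref{stability} by monotone convergence, and $T$ was arbitrary. If $X_0^1=X_0^2$ a.s., then $X^1(t,x)=X^2(t,x)$ a.s.\ for each $(t,x)$. By continuity the two solutions are indistinguishable.
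\end{proof}

Here is an informal explanation of Proposition~\ref{prop:step}. For any $\eps>0$, \eqref{bounds} implies the linear bound
\begin{equation}\label{linear}
|D|\le\eps^{\gamma-1}(\eps g)^{1-\gamma}|u|^\gamma\le\eps^{\gamma-1}\big(|u|+\eps g\big).
\end{equation}
Replacing $|u|$ by $|u|+\eps g$ costs an error of order $\eps$ in each of about $1/h$ steps, which is affordable if $\eps=h^\beta$. In time $h$, a noise term of slope $\eps^{\gamma-1}$ causes a relative fluctuation of order $\eps^{\gamma-1}h^{(2-\alpha)/4}=h^\eta$. This is too large to be summed over the steps. But the fluctuation is centered, and it can push $\IE|u|$ above the heat flow of $|u|+\eps g$ only through the event that its relative size exceeds $1$. That event contributes at most $Ch^{m\eta}=Ch^2$.

\section{A heat kernel estimate}\label{sec:heat}

We need one estimate for the one-time marginals of a mixture of Brownian bridges. Its constant does not depend on the mixture.

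\begin{lemma}\label{lem:heat}
Let $0<s<t\le1$ and $x\in\RR^q$, and let $f>0$ be measurable with $P_tf(x)<\infty$. Put
\[
\rho(y)=\frac{p_{t-s}(x-y)\,P_sf(y)}{P_tf(x)},\qquad r=\frac{s(t-s)}{t}.
\]
Then $\rho$ is a probability density, and every measurable $\phi$ satisfies
\[
\bar Q(\rho\phi)\le Cr^{-\alpha/2}\int\phi(y)^2\rho(y)\,dy .
\]
\end{lemma}

\begin{proof}
The semigroup property gives $\int\rho=1$. By the Cauchy--Schwarz inequality, $|x-z|^2/t\le|x-y|^2/(t-s)+|y-z|^2/s$, and hence
\[
p_{t-s}(x-y)\,p_s(y-z)\le(2\pi r)^{-q/2}p_t(x-z).
\]
Integrating against $f(z)\,dz$ shows that $\rho\le r^{-q/2}$. Now fix $w$ and split the following integral at $|w-z|=\sqrt r$. Since $\alpha<q$ and $r\le1$,
\[
\int\big(|w-z|^{-\alpha}+1\big)\rho(z)\,dz\le1+r^{-\alpha/2}+r^{-q/2}\int_{|z|\le\sqrt r}|z|^{-\alpha}\,dz\le Cr^{-\alpha/2}.
\]
The lemma follows from $2|\phi(w)\phi(z)|\le\phi(w)^2+\phi(z)^2$ and symmetry in $w$ and $z$.
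\end{proof}

\section{Short-time bounds on the difference of two solutions}\label{sec:moment}

Fix $h\in(0,1]$ and $t_0\in[0,T-h]$, and let $\eps=h^\beta$. Shifting time, the noise and the filtration by $t_0$, we may take $t_0=0$. We write $N=N_0$ and $J=J_0$. For $0<t\le h$ define
\[
V(t,x)=P_t\big(|u_0|+\eps g\big)(x),\qquad Y(t,x)=\frac{|u(t,x)|+\eps g(x)}{V(t,x)} .
\]
The field $V$ is $\cF_0$-measurable. By \eqref{bounds} and \eqref{convex} we have $\eps g\le V(t,\cdot)\le2P_tg$ and $Y\le2/\eps$. By \eqref{linear} and \eqref{bounds},
\begin{equation}\label{DH}
|D|\le\eps^{\gamma-1}VY,\qquad|H|\le BVY .
\end{equation}

Let $\IP_{t,x}$ be the probability measure with density $V(t,x)/\IE V(t,x)$ with respect to $\IP$. Denote its expectation by $\IE_{t,x}$ and its $L^m$ norm by $\|\cdot\|_{t,x}$. The density is bounded and $\cF_0$-measurable. So every continuous $\IP$-martingale is also a $\IP_{t,x}$-martingale, with the same quadratic variation.

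\begin{lemma}\label{lem:moment}
There is an $h_0\in(0,1]$, depending only on $q,\alpha,\gamma,\beta,c_1,B$, such that for $0<t\le h\le h_0$ and $x\in\RR^q$,
\[
\Big\|\frac{N(t,x)}{V(t,x)}\Big\|_{t,x}\le Ch^\eta,\qquad
\Big\|\frac{J(t,x)}{V(t,x)}\Big\|_{t,x}\le Bh+Ch^{1+\eta}.
\]
\end{lemma}

\begin{proof}
Let $R$ be the supremum of $\|Y(s,y)\|_{s,y}$ over $0<s\le h$ and $y\in\RR^q$. It is finite because $Y\le2/\eps$. Fix $(t,x)$, and for $0<s<t$ put
\[
\rho_s(y)=\frac{p_{t-s}(x-y)V(s,y)}{V(t,x)},\qquad Z_s=\Big(\int Y(s,y)^m\rho_s(y)\,dy\Big)^{1/m}.
\]
For each $\omega$, $\rho_s$ is the probability density of Lemma~\ref{lem:heat} with $f=|u_0|+\eps g$. The definition of $R$ says that $\IE[V(s,y)Y(s,y)^m]\le R^m\,\IE V(s,y)$. Together with the semigroup property this gives
\begin{equation}\label{Z}
\IE_{t,x}Z_s^m=\frac{1}{\IE V(t,x)}\int p_{t-s}(x-y)\,\IE\big[V(s,y)Y(s,y)^m\big]\,dy\le R^m .
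\end{equation}

Since $1/V(t,x)$ is bounded and $\cF_0$-measurable, the process
\begin{equation}\label{M}
M_{t'}=\frac{1}{V(t,x)}\int_0^{t'}\!\!\int p_{t-s}(x-y)D(s,y)\,W(ds\,dy),\qquad0\le t'\le t,
\end{equation}
is a continuous martingale, and $M_t=N(t,x)/V(t,x)$. By (F1), \eqref{DH}, Lemma~\ref{lem:heat} and Jensen's inequality,
\[
\langle M\rangle_t\le2c_1\eps^{2\gamma-2}\int_0^t\bar Q\big(\rho_sY(s,\cdot)\big)\,ds
\le C\eps^{2\gamma-2}\int_0^t\Big(\frac{s(t-s)}{t}\Big)^{-\alpha/2}Z_s^2\,ds .
\]
Apply (F3) under $\IP_{t,x}$, then Minkowski's inequality in $L^{m/2}(\IP_{t,x})$, and then \eqref{Z}. Since $\alpha<2$, we get
\begin{equation}\label{Nbound}
\|M_t\|_{t,x}^2\le C\eps^{2\gamma-2}R^2\int_0^t\Big(\frac{s(t-s)}{t}\Big)^{-\alpha/2}ds
\le C\eps^{2\gamma-2}h^{1-\alpha/2}R^2=Ch^{2\eta}R^2 .
\end{equation}
For the drift, \eqref{DH} and Jensen's inequality give $|J(t,x)|/V(t,x)\le B\int_0^tZ_s\,ds$. So by \eqref{Z},
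\begin{equation}\label{Jbound}
\big\|J(t,x)/V(t,x)\big\|_{t,x}\le BhR .
\end{equation}

It remains to bound $R$. By \eqref{convex} we have $|P_tu_0(x)|+\eps g(x)\le V(t,x)$, so \eqref{restart} implies
\[
Y(t,x)\le1+\frac{|N(t,x)|}{V(t,x)}+\frac{|J(t,x)|}{V(t,x)}\qquad\text{a.s.}
\]
Taking norms and then the supremum over $(t,x)$, we obtain $R\le1+Ch^\eta R$. Choose $h_0\le1$ with $Ch_0^\eta\le1/2$. As $R$ is finite, it follows for $h\le h_0$ that $R\le2$, and hence that $R\le1+2Ch^\eta$. Insert this into \eqref{Nbound} and \eqref{Jbound}.
\end{proof}

\section{Proof of Proposition \ref{prop:step}}\label{sec:step}

For real numbers $a,z$ with $|a|\le1$ we have
\begin{equation}\label{elementary}
|a+z|\le1+az+2|z|^m .
\end{equation}
Indeed, if $|z|\le1$, then $1+az\pm(a+z)=(1\pm a)(1\pm z)\ge0$. If $|z|>1$, then $|a+z|-az\le1+2|z|\le1+2|z|^m$.

We keep the notation of Section~\ref{sec:moment}, with $t_0=0$ and $t=h\le h_0$, and apply \eqref{elementary} to
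\[
a=\frac{P_hu_0(x)}{V(h,x)},\qquad z=\frac{N(h,x)}{V(h,x)} .
\]
Here $a$ is $\cF_0$-measurable and $|a|\le1$, while $z$ is the terminal value of the martingale \eqref{M}, which starts at $0$. Hence $\IE_{h,x}[az]=0$. By \eqref{restart}, \eqref{elementary} and Lemma~\ref{lem:moment},
\begin{align*}
\frac{\IE|u(h,x)|}{\IE V(h,x)}=\IE_{h,x}\frac{|u(h,x)|}{V(h,x)}
&\le\IE_{h,x}|a+z|+\IE_{h,x}\frac{|J(h,x)|}{V(h,x)}\\
&\le1+2\,(Ch^\eta)^m+Bh+Ch^{1+\eta}.
\end{align*}
Since $m\eta=2>1+\eta$, the right-hand side is at most $1+Bh+Ch^{1+\eta}$. Finally, $\IE V(h,x)=P_h\big(\IE|u_0|+h^\beta g\big)(x)$. This proves Proposition~\ref{prop:step} and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
The same argument proves the theorem of Mytnik and Perkins \cite{MP11}. For space-time white noise with $q=1$, take $\bar Q(\phi)=\int\phi^2$ and $\alpha=1$. Then $\bar Q(p_{2s})$ is a multiple of $s^{-1/2}$, and Lemma~\ref{lem:heat} is immediate from $\rho\le r^{-1/2}$. Condition \eqref{eta} can be met exactly when $\gamma>3/4$. The argument needs $\beta>1$ and $\eta>0$, so it does not reach the endpoint $\gamma=3/4$ treated in \cite{LXY26}. Nor does it cover the case $\alpha=2(2\gamma-1)$, which is also excluded in \cite{RS13}.
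\end{remark}

\end{document}
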